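\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Nearly tight bounds and explicit constructions for $X$-codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(m,n,d,x)$ $X$-code compresses the $n$-bit test response of a circuit to $m$ bits, so that up to $d$ errors are detected even when $x$ response bits are unknown. The known general constructions need length of order at least $x(d+x)\log n$, and thus pay for the product of the two test parameters.

In this paper, we show that the two costs add: length $O((d+x^2)\log n)$ suffices. This determines the optimal rate up to an absolute constant when $d\geq x^2$, and up to the logarithmic gap for superimposed codes in general. We also give explicit $X$-codes of length $(d+x^2)(\log n)^{O(1)}$. For codes of constant weight, we determine the logarithm of the best compaction ratio up to an absolute constant over a wide range of all four parameters. For two unknowns and any fixed weight $w\geq3$, we determine the maximum number of codewords up to a polylogarithmic factor once $d$ is at least a constant multiple of $\log m$. For weight three and fixed $d$, this number is $m^{3/2+\Theta(1/d)}$.
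\end{abstract}

\section{Introduction}

A manufactured chip is tested by comparing its responses with those of a simulated fault-free circuit. The responses are too long to be read in full, so a network of XOR gates compresses them first. Some bits of the simulated response cannot be predicted, and each of these unknown values, called $X$s, ruins every compressed bit that depends on it. The $X$-compact technique of Mitra and Kim \cite{MK} chooses the network so that errors still show in the remaining bits. The matrices with this property are the $X$-codes of Lumetta and Mitra \cite{LM}.

An $(m,n,d,x)$ $X$-code has $n$ binary codewords of length $m$, detects up to $d$ errors, and tolerates up to $x$ unknowns. Its \emph{compaction ratio} is $n/m$. The basic problem is to find the largest possible number of codewords $M(m,d,x)$, or asymptotically the rate
\[
R(d,x)=\limsup_{m\to\infty}\frac{\log_2M(m,d,x)}{m}.
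\]
Fujiwara and Colbourn \cite{FC} proved $R(d,x)\geq 1/(2^{x+1}(d+x))$, and Tsunoda, Fujiwara, Ando and Vandendriessche \cite{TFAV} improved this to
\begin{equation}\label{old}
R(d,x)=\Omega\Big(\frac1{x(d+x)}\Big).
\end{equation}
The known upper bounds are $O(1/d)$, from linear codes, and $O(\log(x+1)/x^2)$, from superimposed codes \cite{DR}. For $d\geq x^2$ they exceed (\ref{old}) by a factor of order $x$. So it was not known whether unknowns multiply the cost of error detection.

The weight of a codeword is the fan-out of the corresponding input, which should be small. Let $M_w(m,d,x)$ be the largest number of codewords when all of them have weight $w$. Tsunoda and Fujiwara proved $M_3(m,d,2)=o(m^2)$ for $d\geq4$ \cite{TF1}, and gave a superlinear lower bound for every fixed $d$ \cite{TF2}. Kong, Wang and Ge \cite{KWG}, whose paper is our starting point, placed the exponent of $M_w(m,d,x)$ between $\lceil w/(d+x-1)\rceil$ and $\lceil w/x\rceil$. They also proved $M_3(m,7,2)=\Omega(m^{3/2})$, and $M_3(m,d,2)=\Omega(m^{9/7})$ for every fixed $d$, and they pointed out that large gaps remain in most cases.

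In this paper, we obtain the following results.
\begin{itemize}
\item For all $d,x\geq1$,
\[
R(d,x)\geq\frac1{(\sqrt d+4x)^2}.
\]
Hence $R(d,x)=\Theta(1/d)$ for $d\geq x^2$. Up to a constant factor, $\sqrt d$ unknowns cost nothing.
\item The tradeoff between compaction ratio and fan-out is
\[
\log_2\frac{M_w(m,d,x)}m=\Theta\Big(\min\Big\{\frac wx\log_2\frac mw,\ w\log_2\Big(1+\frac m{wd}\Big)\Big\}\Big)
\]
whenever $Cx\leq w\leq m/(Cx^2)$ and $d\leq m/C$. All constants are absolute.
\item For fixed $w\geq3$ and $C_w\log m\leq d\leq m$, the value of $M_w(m,d,2)$ is $m(m/d)^{w/2-1}$ up to a polylogarithmic factor. For fixed $d$, we have $M_3(m,d,2)=m^{3/2+\Theta(1/d)}$.
\item There are explicit $X$-codes of length $(d+x^2)(\log n)^{O(1)}$. This is optimal up to the polylogarithmic factor whenever any compaction is possible.
\end{itemize}

The rest of the paper is arranged as follows. Section II contains the definitions and the known results that we use. Section III treats $X$-codes with no weight restriction, and Section IV treats constant weighted $X$-codes. Section V summarizes the bounds and states what we have not resolved.

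\section{Preliminaries}

\subsection{Notation}

\begin{itemize}
\item The parameters $m,n,d,x,w$ are positive integers, $[n]=\{1,\ldots,n\}$, and $\log$ has base $2$.
\item A binary vector is identified with its support. For a set $S$ of vectors, $\bigoplus S$ is their sum over $\mathbb F_2$ and $\bigvee S$ is the union of their supports.
\item For a given $n$, put $B(s)=s\log(2en/s)$. On $[1,n]$, the function $B(s)$ is increasing and $B(s)/s$ is decreasing. Also $\binom ns\leq2^{B(s)-s}$.
\end{itemize}

\subsection{$X$-codes and superimposed codes}

\begin{definition}[\cite{LM,FC}]
A set $\mathcal X\subseteq\mathbb F_2^m$ of size $n$ is an $(m,n,d,x)$ \emph{$X$-code} if
\begin{equation}\label{det}
\bigoplus S\not\subseteq\bigvee T
\end{equation}
for all disjoint $S,T\subseteq\mathcal X$ with $1\leq|S|\leq d$ and $|T|\leq x$.
\end{definition}

When $n\geq d+x$, it is equivalent to require $|T|=x$, as in \cite{FC}. We regard the codewords as the columns of a matrix and $S,T$ as sets of column indices. The pair $(S,T)$ is \emph{detected} if (\ref{det}) holds. A detected pair stays detected when rows are added. If all pairs with $|S|=|T|=1$ are detected, then the columns are distinct. Let $L(n,d,x)$ be the least $m$ for which an $(m,n,d,x)$ $X$-code exists.

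An $X$-code with $d=1$ is a \emph{$(1,x)$-superimposed code} \cite{KS}. Every $X$-code is such a code. In the other direction, a $(1,r)$-superimposed code detects every pair with $|S|+|T|\leq r+1$, because a member of $S$ has a coordinate lying in no other member of $S\cup T$.

\begin{lemma}\label{sup}
The following bounds hold.
\begin{enumerate}
\item \cite{DR} $R(1,x)=O(\log(x+1)/x^2)$.
\item (Bassalygo, see \cite{DR}) A $(1,x)$-superimposed code with $n>m$ has $m\geq\binom{x+2}2$.
\item \cite{EFF} $M_w(m,1,x)\leq\binom m{\lceil w/x\rceil}$.
\end{enumerate}
\end{lemma}

Taking $T=\emptyset$ in (\ref{det}) shows that any $d$ codewords are linearly independent. So, for $h=\lfloor d/2\rfloor$, the sums of the $h$-subsets of an $X$-code are distinct. This gives the Hamming bound
\begin{equation}\label{ham}
\binom nh\leq2^m.
\end{equation}

Two of our random constructions use the following form of the union bound.

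\begin{lemma}\label{union}
Let $n\geq d+x$ and $I\subseteq[d]$. Suppose that a random matrix with $n$ columns fails to detect each pair with $|S|=s\in I$ and $|T|=x$ with probability at most $2^{-B(s)-B(x)}$. Then some outcome detects all pairs with $|S|\in I$ and $|T|\leq x$.
\end{lemma}

\begin{proof}
The expected number of undetected pairs with $|T|=x$ is at most $\sum_{s\in I}\binom ns\binom nx2^{-B(s)-B(x)}\leq\sum_{s\geq1}2^{-s-x}<1$. A smaller $T$ can be enlarged to size $x$.
\end{proof}

\subsection{Even covers, expanders and extractors}

An \emph{even cover} in a hypergraph is a nonempty set of edges that covers each vertex an even number of times. The codewords of an $(m,n,d,x)$ $X$-code contain no even cover of size at most $d$. The first statement below is Feige's conjecture, proved by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang; see also \cite{SH}.

\begin{lemma}\label{moore}
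Fix $w\geq3$.
\begin{enumerate}
\item \cite{BKNPW} There are constants $a_w,b_w\geq1$ such that, for all integers $m\geq w$ and $1\leq\rho\leq m$, every $w$-uniform hypergraph with $m$ vertices and at least $a_wm(m/\rho)^{w/2-1}$ edges has an even cover of size at most $b_w\rho\log m$.
\item \cite{NV} There is a constant $c_w$ such that, for each fixed $d$, a $w$-uniform hypergraph on $m$ vertices with no even cover of size at most $d$ has $O(m^{w/2+c_w/d})$ edges.
\end{enumerate}
\end{lemma}

The explicit construction uses two theorems of Guruswami, Umans and Vadhan. We state the special cases that we need. Both maps can be evaluated in time polynomial in the length of their input.

\begin{lemma}[\cite{GUV}]\label{guv}
There is an absolute integer $A$ such that the following hold for every $\ell\geq2$.
\begin{enumerate}
\item For $2\leq K\leq2^\ell$, there is a map $\Gamma:\{0,1\}^\ell\times[D_1]\to[Q_1]$ with $D_1\leq\ell^A$ and $Q_1\leq D_1^2K^{3/2}$, such that $|\Gamma(S\times[D_1])|\geq\frac34D_1|S|$ whenever $|S|\leq K$.
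\item For each integer $1\leq j\leq\ell/4$, there is a map $E:\{0,1\}^\ell\times[D_2]\to[8^j]$ with $D_2\leq\ell^A$, such that whenever $|S|\geq16^j$, the image of the uniform distribution on $S\times[D_2]$ is within total variation distance $1/4$ of uniform.
\end{enumerate}
\end{lemma}

\section{Bounds and constructions of general $X$-codes}

This section has two parts. Section III-A bounds the optimal length and rate. Section III-B gives the explicit construction.

\subsection{An additive bound on the length}

\begin{theorem}\label{main}
Let $n\geq d+x$ and $0<\varepsilon\leq1$. Then
\begin{equation}\label{main1}
L(n,d,x)\leq\Big\lceil(1+\varepsilon)\,d\log\frac{2en}d+\frac{12}\varepsilon\,x^2\log\frac{2en}x\Big\rceil.
\end{equation}
Moreover,
\begin{equation}\label{main2}
\max\Big\{L(n,1,x),\ \log\binom n{\lfloor d/2\rfloor}\Big\}\leq L(n,d,x)\leq L(n,1,2x)+\Big\lceil14\,d\log\frac{2en}d\Big\rceil.
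\end{equation}
\end{theorem}

We use a matrix with independent biased entries, as in \cite{TFAV}. The gain comes from treating each error size separately. A row detects a single error with probability only of order $1/x$, but it detects a set of at least $x$ errors with constant probability. So the sets that are most numerous are also the easiest to detect.

\begin{lemma}\label{row}
Let $0<\varepsilon\leq1$. Let the entries of a matrix with $m$ rows be independent, each equal to $1$ with probability $p=\frac\varepsilon{(2+\varepsilon)x}$. A pair with $|S|=s$ and $|T|=x$ is undetected with probability at most $2^{-m/\kappa_s}$, where
\[
\kappa_s=1+\varepsilon+\frac{5x}{\varepsilon s}.
\]
\end{lemma}

\begin{proof}
A row detects the pair when it vanishes on $T$ and has odd weight on $S$. This has probability
\[
\theta=(1-p)^x\,\frac{1-(1-2p)^s}2\leq\frac12.
\]
We have $(1-p)^x\geq1-px=2/(2+\varepsilon)$ and $(1-2p)^s\leq1/(1+2ps)$. Therefore
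\[
\frac1\theta-1\leq(2+\varepsilon)\Big(1+\frac1{2ps}\Big)-1=1+\varepsilon+\frac{(2+\varepsilon)^2x}{2\varepsilon s}\leq\kappa_s.
\]
Put $u=\theta/(1-\theta)$, so that $1/\kappa_s\leq u\leq1$. Since $1+u\geq2^u$ on $[0,1]$, we get $(1-\theta)^m=(1+u)^{-m}\leq2^{-m/\kappa_s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $1\leq s\leq d$, we have $B(s)\leq B(d)$ and $B(s)/s\leq B(1)\leq B(x)$. Hence
\[
\kappa_s\big(B(s)+B(x)\big)\leq(1+\varepsilon)B(d)+2B(x)+\frac{10x}\varepsilon B(x)\leq(1+\varepsilon)B(d)+\frac{12x}\varepsilon B(x).
\]
Lemmas \ref{row} and \ref{union} now give (\ref{main1}).

The lower bound in (\ref{main2}) follows from the definition and (\ref{ham}). For the upper bound, take $\varepsilon=1$. If $x<s\leq d$, then $\kappa_s\leq7$ and $B(s)+B(x)\leq2B(d)$. So some matrix with $\lceil14B(d)\rceil$ rows detects all pairs with $x<|S|\leq d$. Append the rows of a $(1,2x)$-superimposed code, which detects all pairs with $|S|\leq x$.
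\end{proof}

\begin{corollary}\label{rate}
For $d\geq2$ and $x\geq1$,
\[
\frac1{(\sqrt d+4x)^2}\leq R(d,x)\leq\min\Big\{\frac1{\lfloor d/2\rfloor},\ O\Big(\frac{\log(x+1)}{x^2}\Big)\Big\}.
\]
In particular, $R(d,x)=\Theta(1/d)$ for $d\geq x^2$. If $x=o(\sqrt d)$, then $1-o(1)\leq dR(d,x)\leq2+o(1)$.
\end{corollary}

\begin{proof}
By (\ref{main1}), $1/R(d,x)\leq(1+\varepsilon)d+12x^2/\varepsilon$. If $d\geq12x^2$, take $\varepsilon=\sqrt{12x^2/d}$, which gives at most $d+7x\sqrt d$. Otherwise take $\varepsilon=1$, which gives $2d+12x^2\leq d+4x\sqrt d+12x^2$. Both are at most $(\sqrt d+4x)^2$. The upper bound follows from (\ref{ham}) and Lemma \ref{sup}.
\end{proof}

\begin{remark}
By (\ref{main2}), up to absolute constant factors $R(d,x)$ lies between $\min\{R(1,2x),1/d\}$ and $\min\{R(1,x),1/d\}$. Thus the remaining logarithmic gap is the classical one for superimposed codes. An improvement on either side of that problem carries over to $X$-codes.
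\end{remark}

\subsection{An explicit construction}

\begin{theorem}\label{explicit}
For $n\geq\max\{4,d+x\}$, there is an $(m,n,d,x)$ $X$-code with
\[
m\leq(d+x^2)(\log n)^{O(1)}
\]
in which any given codeword can be computed deterministically in time polynomial in $d$, $x$ and $\log n$.
\end{theorem}

The matrix has three parts, for small, medium and large sets of errors. The first is the Kautz--Singleton code \cite{KS}, and the second uses unique neighbours as in expander codes \cite{SS}. The third uses an extractor to spread the errors over buckets, an idea also used in compressed sensing by Indyk \cite{Ind}.

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $\ell=\lceil\log(n+1)\rceil$, and index the columns by distinct nonzero vectors $v\in\{0,1\}^\ell$. Let $j$ be the least integer with $8^j>2x\ell^A$, and put $Q=8^j$ and $K=\min\{16^j,2^\ell\}$. Then $Q\leq16x\ell^A$ and $K^{3/2}\leq Q^2$. Consider a pair $(S,T)$ with $1\leq|S|=s\leq d$ and $|T|\leq x$.

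\textbf{Case 1: $s\leq2x$.} Choose a prime $P$ with $3x\ell<P\leq6x\ell$. Read $v$ as the coefficient vector of a polynomial of degree less than $\ell$ over $\mathbb F_P$. The first part of column $v$ is the indicator vector of the graph of this polynomial in $\mathbb F_P^2$. Each graph has $P$ points, and two graphs share fewer than $\ell$ points. So this part is a $(1,3x)$-superimposed code, and it detects $(S,T)$. It has at most $36x^2\ell^2$ rows.

\textbf{Case 2: $2x<s\leq K$.} The second part of column $v$ is the indicator vector of $\Gamma(\{v\}\times[D_1])$, with $\Gamma$ from Lemma \ref{guv}. The columns in $S$ have total weight at most $D_1s$, and their union has size at least $\frac34D_1s$. So the number of rows lying in exactly one of them is at least
\[
2\cdot\tfrac34D_1s-D_1s=\tfrac12D_1s>xD_1.
\]
The columns in $T$ cover at most $xD_1$ rows. Hence this part detects $(S,T)$. It has at most $\ell^{2A}Q^2$ rows.

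\textbf{Case 3: $s>K$.} This case can occur only if $K=16^j<2^\ell$; otherwise we omit the third part. Take $E$ from Lemma \ref{guv}, and put $h=\lceil2dD_2/Q\rceil$. The third part has one block of $h\ell$ rows for each bucket $b\in[Q]$. Say that $v$ \emph{belongs} to $b$ if $b\in E(\{v\}\times[D_2])$. View $v$ as a nonzero element of $\mathbb F_{2^\ell}$. In block $b$, column $v$ is $(v,v^2,\ldots,v^h)$, written over $\mathbb F_2$, if $v$ belongs to $b$, and is zero otherwise.

Let $\mu$ be the image under $E$ of the uniform distribution on $S\times[D_2]$. Since $\mu$ is within $1/4$ of uniform, at most $Q/4$ buckets have $\mu(b)=0$, and at most $Q/4$ have $\mu(b)>2/Q$. The members of $T$ belong to at most $xD_2<Q/2$ buckets. So there is a bucket $b$ with $0<\mu(b)\leq2/Q$ to which no member of $T$ belongs. The number of members of $S$ belonging to $b$ is at least $1$ and at most $sD_2\mu(b)\leq h$. By the Vandermonde determinant, their vectors $(v,\ldots,v^h)$ are linearly independent, so their sum is nonzero. Thus block $b$ detects $(S,T)$. This part has at most $(2dD_2+Q)\ell$ rows.

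The three parts together form an $X$-code with $(d+x^2)\ell^{O(1)}$ rows. A column is computed by evaluating $\Gamma$ and $E$ on all seeds and doing arithmetic in $\mathbb F_P$ and $\mathbb F_{2^\ell}$, which takes polynomial time.
\end{proof}

\begin{remark}
If $n\geq d+x$ and $n>m$, then $m\geq d$ by linear independence, and $m\geq\binom{x+2}2$ by Lemma \ref{sup}. So Theorem \ref{explicit} is optimal up to its polylogarithmic factor whenever a compaction ratio greater than one is possible.
\end{remark}

\section{Bounds for constant weighted $X$-codes}

In Section IV-A, all parameters may grow together. In Section IV-B, we fix the weight, take $x=2$, and obtain sharper estimates.

\subsection{The tradeoff between compaction ratio and weight}

\begin{theorem}\label{trade}
There is an absolute constant $C$ with the following property. Suppose that $Cx\leq w\leq m/(Cx^2)$ and $d\leq m/C$, and put
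\[
\Phi=\min\Big\{\frac wx\log\frac mw,\ w\log\Big(1+\frac m{wd}\Big)\Big\}.
\]
Then
\[
2^{-10}\,\Phi\leq\log\frac{M_w(m,d,x)}m\leq4\Phi.
\]
\end{theorem}

The lower bound rests on an estimate for balls thrown into bins.

\begin{lemma}\label{bins}
Let $q\geq64x$ and $s_0=2\lfloor q/64\rfloor$. Fix $U\subseteq[q]$ with $|U|\leq x$, and throw $s$ balls independently and uniformly into $q$ bins. Let $\pi_s$ be the probability that every bin outside $U$ receives an even number of balls. Then
\[
\pi_s\leq\Big(\frac{4(x+s)}q\Big)^{s/2}\quad\text{for }s\leq s_0,\qquad\pi_s\leq2^{-s_0}\quad\text{for }s\geq s_0.
\]
\end{lemma}

\begin{proof}
Note that $q/64\leq s_0\leq q/32$. Let $s\leq s_0$. Call a ball \emph{old} if it lands in $U$ or in a bin that is already occupied. Given the earlier throws, a ball is old with probability at most $(x+s)/q<1$. In the event considered, each occupied bin outside $U$ has at least two balls, so at least $s/2$ balls are old. A union bound over the sets of $\lceil s/2\rceil$ balls gives $\pi_s\leq2^s((x+s)/q)^{s/2}$. In particular, $\pi_{s_0}\leq2^{-s_0}$.

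For a uniformly random subset $W$ of $[q]\setminus U$, Fourier inversion over $\mathbb F_2$ gives
\[
\pi_s=\mathbb E\big[(1-2|W|/q)^s\big].
\]
Since $s_0$ is even and $|1-2|W|/q|\leq1$, it follows that $\pi_s\leq\pi_{s_0}$ for $s\geq s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trade}]
We begin with the upper bound. Let $n=M_w(m,d,x)$; we may assume $n\geq m$. Put $t=\lceil w/x\rceil\leq2w/x$. By Lemma \ref{sup} and $ex\leq m/w$,
\[
\log n\leq t\log\frac{em}t\leq\frac{2w}x\log\frac{emx}w\leq\frac{4w}x\log\frac mw.
\]
This is enough when $d=1$. For $d\geq2$, put $h=\lfloor d/2\rfloor\geq d/3$ and $y=m/(wd)$. If $y\leq1$, then (\ref{ham}) gives
\[
\log(n/h)\leq m/h\leq3wy\leq3w\log(1+y).
\]
Suppose that $y>1$. The sums of $h$ codewords are distinct and have weight at most $wh$, so $(n/h)^h\leq\binom{m+wh}{wh}$. Therefore
\[
\log(n/h)\leq w\log\big(e(1+3y)\big)\leq4w\log(1+y).
\]
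Since $h\leq m$, the upper bound follows.

For the lower bound, put $q=\lfloor m/w\rfloor\geq m/(2w)$ and $n=\lceil m2^{\Phi/1024}\rceil$. Then $n\geq d+x$, and for $1\leq s\leq n$,
\begin{equation}\label{Bs}
B(s)\leq s\Big(\log\frac{4em}s+2^{-10}\Phi\Big).
\end{equation}
Take $w$ disjoint blocks of $q$ rows. Each of the $n$ columns receives one uniformly random $1$ in each block, all choices being independent, and is zero elsewhere.

Fix a pair with $|S|=s\leq d$ and $|T|=x$, and condition on the columns in $T$. In each block they cover at most $x$ rows. So the pair is undetected with probability at most $\bar\pi_s^{\,w}$, where $\bar\pi_s$ denotes the first bound in Lemma \ref{bins} if $s\leq s_0$, and the second otherwise. By Lemma \ref{union}, it suffices to prove
\begin{equation}\label{need}
w\log(1/\bar\pi_s)\geq B(s)+B(x).
\end{equation}

\textbf{Case 1: $s\leq x$.} For $C\geq256$ we have $q/(8x)\geq\sqrt{m/w}$, and hence $\log(1/\bar\pi_s)\geq\frac14\log(m/w)$. Since $w/x\geq C$ and $C$ is large,
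\[
\log\frac{4em}x\leq\Big(1+\log\frac{4ew}x\Big)\log\frac mw\leq\frac w{16x}\log\frac mw.
\]
By (\ref{Bs}), we get $B(s)+B(x)\leq2B(x)\leq\frac w4\log(m/w)$. This proves (\ref{need}).

\textbf{Case 2: $s>x$.} Put $z=m/s\geq C$ and $\Psi=w\log(1+z/w)\geq\Phi$. We first show that
\begin{equation}\label{psi}
w\log(1/\bar\pi_s)\geq s\Psi/256.
\end{equation}
If $s\leq s_0$, let $u=q/(8s)\geq4$. Then $1+z/w\leq1+16u\leq u^4$, so
\[
\log(1/\bar\pi_s)\geq\frac s2\log u\geq\frac s8\log(1+z/w).
\]
If $s>s_0$, then $s\log(1+z/w)\leq2m/w\leq4q\leq256s_0$. This proves (\ref{psi}).

The function $w\log(1+z/w)$ increases with $w$. So, for $C$ large,
\[
\Psi\geq2^{11}\log(1+z/2^{11})\geq2^{10}\log(4ez).
\]
By (\ref{Bs}), we get $B(s)+B(x)\leq2B(s)\leq s\Psi/256$. Together with (\ref{psi}), this proves (\ref{need}) and completes the proof.
\end{proof}

\subsection{$X$-codes of fixed weight with $x=2$}

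\begin{theorem}\label{fixed}
Fix $w\geq3$, and let $m$ be sufficiently large.
\begin{enumerate}
\item For $1\leq d\leq m$,
\[
M_w(m,d,2)=\Omega\big(m\,(m/d)^{w/2-1}\big).
\]
For $b_w\log m\leq d\leq m$,
\[
M_w(m,d,2)=O\big(m\,(m\log m/d)^{w/2-1}\big).
\]
The implied constants depend only on $w$.
\item If $w$ is odd and $d$ is fixed, then
\[
\Omega\big(m^{\frac w2+\frac1{2d+2}}\big)\leq M_w(m,d,2)\leq O\big(m^{\frac w2+\frac{c_w}d}\big).
\]
\end{enumerate}
\end{theorem}

As in \cite{KWG}, we pass to a sparse hypergraph and apply the deletion method of Brown, Erd\H os and S\'os \cite{BES}. The difference is that an unknown codeword is counted in the forbidden configuration exactly when at least half of it is used to hide errors.

\begin{proposition}\label{sparse}
Suppose that in a $w$-uniform hypergraph any $u$ edges, $2\leq u\leq d+2$, span more than $wu/2+\lfloor w/2\rfloor$ vertices. Then its edges form an $X$-code that detects $d$ errors and tolerates two unknowns.
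\end{proposition}

\begin{proof}
Suppose that $(S,T)$ is undetected, with $1\leq|S|=s\leq d$ and $|T|\leq2$. Assign each vertex of $\bigoplus S$ to one edge of $T$ containing it, and let $a_F$ be the number of vertices assigned to $F\in T$. Every other vertex of $\bigvee S$ lies in at least two edges of $S$. So $S$ spans at most $ws/2+\sum_Fa_F/2$ vertices.

Add to $S$ each $F\in T$ with $a_F\geq w/2$. Such an edge brings at most $w-a_F$ new vertices. Its total contribution to the count is therefore at most
\[
\frac{a_F}2+w-a_F=\frac w2+\frac{w-a_F}2\leq\frac w2+\frac12\Big\lfloor\frac w2\Big\rfloor.
\]
An edge of $T$ that is not added contributes $a_F/2\leq\frac12\lfloor w/2\rfloor$. We obtain $u\leq d+2$ edges spanning at most $wu/2+\lfloor w/2\rfloor$ vertices. If $s=1$, then $\sum_Fa_F=w$, so at least one edge was added. Hence $u\geq2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
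The upper bounds follow from Lemma \ref{moore}, with $\rho=\lfloor d/(b_w\log m)\rfloor$ in part 1).

If $w(d+2)>m$, then $\lfloor m/w\rfloor$ disjoint codewords give the lower bound in part 1). So assume $w(d+2)\leq m$. Let $N=\gamma m^{w/2}$, where $0<\gamma\leq m^{1/4}$ will be chosen below. Select each $w$-subset of $[m]$ independently with probability $p=N/\binom mw\leq1$.

For $2\leq u\leq d+2$, put $V=wu/2+\lfloor w/2\rfloor\leq wu\leq m$ and $v=\lfloor V\rfloor$. Let $Y_u$ count the sets of $u$ selected edges that span at most $V$ vertices. Each such set lies inside some $v$-set, so
\[
\mathbb E[Y_u]\leq\binom mv\frac{\big(p\binom vw\big)^u}{u!}\leq\Big(\frac{em}V\Big)^V\Big(\frac{eN}u\Big(\frac Vm\Big)^w\Big)^u\leq m^{\lfloor w/2\rfloor}\big(A_w\gamma u^{w/2-1}\big)^u,
\]
where $A_w=e^{w+1}w^{w/2}$.

For part 1), take $\gamma=c(d+2)^{1-w/2}$. If $c=c(w)>0$ is small enough, then
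\[
\sum_{u=2}^{d+2}\mathbb E[Y_u]\leq N\sum_{u\geq2}A_wu^{w/2-1}(A_wc)^{u-1}\leq\frac N2.
\]
For part 2), take $\gamma=cm^{1/(2d+2)}$. Here $m^{\lfloor w/2\rfloor}=m^{w/2-1/2}$ and $\gamma^{u-1}\leq c^{u-1}m^{1/2}$. If $c=c(w,d)>0$ is small enough, then
\[
\sum_{u=2}^{d+2}\mathbb E[Y_u]\leq N\sum_{u=2}^{d+2}c^{u-1}\big(A_wu^{w/2-1}\big)^u\leq\frac N2.
\]
In both cases, delete one edge from every set counted by some $Y_u$. For some outcome at least $N/2$ edges remain, and by Proposition \ref{sparse} they form the required $X$-code.
\end{proof}

\begin{remark}
For $w=3$, part 2) improves both the bound $\Omega(m^{3/2})$ for $d=7$ and the bound $\Omega(m^{9/7})$ for general $d$ in \cite{KWG}. It also shows that $3/2$ is the limiting exponent as $d\to\infty$.
\end{remark}

\section{Concluding Remarks and Further Research}

We have shown that the costs of detecting errors and of tolerating unknowns add, for both random and explicit $X$-codes. We have also measured the effect of limiting the fan-out. Table \ref{tab} lists the resulting bounds.

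\begin{table}[h]
\caption{Bounds for $X$-codes}\label{tab}
\centering
\begin{tabular}{llll}
\toprule
Quantity & Range & Lower bound & Upper bound\\
\midrule
$R(d,x)$ & $d\geq x^2$ & $\Omega(1/d)$ & $O(1/d)$\\
$R(d,x)$ & $d\leq x^2$ & $\Omega(1/x^2)$ & $O(\min\{1/d,\ \log(x+1)/x^2\})$\\
$\log(M_w(m,d,x)/m)$ & as in Theorem \ref{trade} & $2^{-10}\Phi$ & $4\Phi$\\
$M_w(m,d,2)$ & $b_w\log m\leq d\leq m$ & $\Omega(m(m/d)^{w/2-1})$ & $O(m(m\log m/d)^{w/2-1})$\\
$M_3(m,d,2)$ & $d$ fixed & $\Omega(m^{3/2+1/(2d+2)})$ & $O(m^{3/2+c_3/d})$\\
\bottomrule
\end{tabular}
\end{table}

Our new bounds are elementary constructions, and the matching upper bounds come from known results. We have not resolved three harder questions.

First, when $d$ is much smaller than $x^2$, a factor of up to $\log x$ remains in the rate. Removing it requires determining the rate of superimposed codes.

Second, for $x=o(\sqrt d)$ we know only that $dR(d,x)$ is asymptotically between $1$ and $2$. BCH codes attain $2$ when there are no unknowns.

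Third, Theorem \ref{trade} does not cover weights close to $x$. In particular, we do not decide whether $M_3(m,3,2)$, which is $m^{2-o(1)}$ by \cite{KWG}, has order $m^2$.

\end{document}
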